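\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the rainbow Cameron--Erd\H{o}s problem for systems of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\begin{center}{\small\bf Abstract}\end{center}
{\small
For Schur triples, arithmetic progressions and generalized Sidon equations, almost all $r$-colorings of $[n]$ without a rainbow solution are known to use only $m-1$ colors, where $m$ is the number of variables. We determine all homogeneous linear systems that behave in this way for every $r$: they are the systems solved by a $0/1$ vector with at most one zero. For translation-invariant systems the result holds in every grid $[n]^d$, which answers a question of Li and Wang on parallelotopes.
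We then find, up to a factor $1+o(1)$, the number of $r$-colorings of $[n]$ without a rainbow solution to $x_1+\dots+x_a=y_1+\dots+y_b$, for all $a$, $b$ and $r$. This solves a problem of Cheng, Jing, Li, Wang and Zhou. When $b\ge a+2$, the typical coloring undergoes phase transitions as $r$ grows.
Finally, for large $n$ we prove the remaining cases $4\le r\le 7$ of their conjecture on the subsets of $[n]$ with the most rainbow sum-free colorings.

\vskip 0.1in\noindent{\bf AMS Subject Classification (2020)}: 05A16, 11B30, 11B75
\vskip 0.1in\noindent{\bf Keywords}: rainbow Cameron--Erd\H{o}s problem, linear systems, typical structure, phase transition, hypergraph containers
}
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

Cameron and Erd\H{o}s~\cite{CE} asked how many subsets of $[n]=\{1,\dots,n\}$ avoid a given arithmetic configuration. Their conjecture on sum-free sets was proved by Green~\cite{Gr} and Sapozhenko~\cite{Sa}. See~\cite{CT,Sc} for sets without solutions to $x_1+\dots+x_a=y_1+\dots+y_b$, and~\cite{Ya} for Sidon sets.

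Colored versions of such questions go back to Erd\H{o}s and Rothschild~\cite{Er}. For rainbow configurations of integers, the subject was opened by Cheng, Jing, Li, Wang and Zhou~\cite{CJLWZ}, who showed that almost all $r$-colorings of $[n]$ with no rainbow solution to $x+y=z$ use two colors. Analogous theorems were proved for $3$-term progressions by Li, Broersma and Wang~\cite{LBW}, for $k$-term progressions by Lin, Wang and Zhou~\cite{LWZ}, and for generalized Sidon equations in $[n]^d$ by Li and Wang~\cite{LW}. In each case, almost every coloring that avoids rainbow solutions does so because it has too few colors. In this paper we find out exactly which systems have this property, and we describe what replaces it for equations with coefficients $\pm1$.

We identify a \emph{system} of homogeneous linear equations with integer coefficients in $m\ge3$ variables with its solution space $V\subseteq\mathbb{Q}^m$, and we write $\nu=\dim V$. We always assume that $V$ contains a vector with positive, pairwise distinct entries, since otherwise there is nothing to avoid. A \emph{solution} in $\Z^d$ is an $m$-tuple of points satisfying the equations coordinatewise. It is \emph{rainbow} in a coloring if its entries have $m$ different colors. For $A\subseteq[n]^d$ and $r\ge m$, let $g_r(A)$ count the maps $A\to[r]$ with no rainbow solution; we call these colorings \emph{rainbow-free}. All colorings with at most $m-1$ colors are rainbow-free, and they number $(1+o(1))\binom{r}{m-1}(m-1)^{|A|}$ as $|A|\to\infty$. Hence almost all rainbow-free colorings of $A$ use $m-1$ colors if and only if
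\begin{equation}\label{eq:law}
g_r(A)=(1+o(1))\binom{r}{m-1}(m-1)^{|A|}.
\end{equation}

Call $V$ \emph{invariant} if $(1,\dots,1)\in V$. Say that $V$ is of \emph{Schur type} if it is not invariant but contains a vector with one entry $0$ and all other entries $1$. For invariant $V$, a \emph{generic family} is a set of solutions in $\Z^d$ that is closed under translation and omits only $o(n^{d\nu})$ of the solutions in $[n]^d$.

\begin{theorem}\label{th:class}
Let $V$ be a system in $m\ge3$ variables, and fix $r\ge m$ and $d\ge1$.
\begin{itemize}
\item[{\rm(i)}] Suppose that $V$ is invariant, or that $V$ is of Schur type and $d=1$. Then \eqref{eq:law} holds for all $A\subseteq[n]^d$ with $|A|=(1-o(1))n^d$.
\item[{\rm(ii)}] If $V$ is neither invariant nor of Schur type, then $g_r([n]^d)\ge r^{cn^d}$ for large $n$, where $c>0$ depends only on $V$. In particular, \eqref{eq:law} fails for $A=[n]^d$ when $r$ is large.
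\item[{\rm(iii)}] If $V$ is invariant and $n$ is large, then $g_r(A)<g_r([n]^d)$ for every $A\subsetneq[n]^d$.
\end{itemize}
For invariant $V$, parts {\rm(i)} and {\rm(iii)} remain true if only the members of a generic family are forbidden to be rainbow.
\end{theorem}

Thus a single equation satisfies \eqref{eq:law} on $[n]$ for every $r$ if and only if its coefficients, or all but one of them, sum to zero.

The tuples $(x_0+\sum_{i=1}^k\epsilon_iv_i)_{\epsilon\in\{0,1\}^k}$ are the solutions of an invariant system. For $k\le d$, those with $v_1,\dots,v_k$ linearly independent form a generic family, because the others lie in the zero set of a nonzero polynomial. This gives the following answer to a problem in~\cite[Section~6]{LW}, where the case $k=2$ was treated.

\begin{corollary}\label{co:par}
Let $2\le k\le d$ and $r\ge2^k$. The number of $r$-colorings of $[n]^d$ with no rainbow nondegenerate $k$-dimensional parallelotope is $(1+o(1))\binom{r}{2^k-1}(2^k-1)^{n^d}$. For large $n$, every proper subset of $[n]^d$ has fewer such colorings.
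\end{corollary}

Cheng et al.~\cite[Section~6]{CJLWZ} posed the problem of counting the rainbow-free colorings of $[n]$ for
\begin{equation}\label{eq:ab}
x_1+\dots+x_a=y_1+\dots+y_b\qquad(a\le b,\ m=a+b).
\end{equation}
They had settled $(a,b)=(1,2)$, and Li and Wang~\cite{LW} settled $a=b$. Theorem~\ref{th:class} covers $b\le a+1$. For $b\ge a+2$ there are new rainbow-free colorings. For $1\le j<b-a$, put
\[
\theta_j=\frac{a}{b-j},\qquad \lambda_j=j^{\theta_j}r^{1-\theta_j},\qquad \lambda=\max_{1\le j<b-a}\lambda_j .
\]
In any solution in $[n]$, the $j+1$ smallest of the $y_i$ are at most $\theta_jn$. So we may color $[1,\theta_jn]$ with $j$ colors and the rest of $[n]$ arbitrarily, which gives $\Omega(\lambda_j^n)$ rainbow-free colorings. Our second theorem completes the solution of the problem.

\begin{theorem}\label{th:ab}
Consider \eqref{eq:ab} with $a\ge1$ and $b\ge a+2$, and fix $r\ge m$.
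\begin{itemize}
\item[{\rm(i)}] If $\lambda<m-1$, then \eqref{eq:law} holds for $A=[n]$.
\item[{\rm(ii)}] Suppose that $\lambda\ge m-1$ and that $\lambda=\lambda_j$ for exactly one $j$. Then there are positive constants $\kappa_0,\dots,\kappa_{b-j-1}$ such that
\[
g_r([n])=\binom{r}{m-1}(m-1)^n+\big(\kappa_{n\bmod(b-j)}+o(1)\big)\lambda^n .
\]
Moreover, if $\omega\to\infty$ and $\omega=o(n)$, then almost all rainbow-free colorings with at least $m$ colors use exactly $j$ colors on $[1,\theta_jn-\omega]$ and all $r$ colors on $[1,\theta_jn+\omega]$.
\item[{\rm(iii)}] The remaining case occurs exactly when $r=2^{b-1}$, $b\ge a+3$ and $2^{b-a-1}\ge m-1$. Then $\lambda=2^{b-a-1}$, and there is a constant $\kappa>0$ such that
\[
g_r([n])=(\kappa+o(1))\,n\lambda^n .
\]
In a uniformly random rainbow-free coloring, the length of the initial monochromatic interval, divided by $n$, is asymptotically uniform on $[0,\theta_1]$.
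\end{itemize}
\end{theorem}

The constants are given by convergent series in Section~\ref{sec:count}. For example, for $x=y_1+\dots+y_5$ the order of magnitude of $g_r([n])$ is
\[
5^n\ \ (r=6,7),\qquad (2r^2)^{n/3}\ \ (8\le r\le15),\qquad n8^n\ \ (r=16),\qquad r^{3n/4}\ \ (r\ge17).
\]

Theorem~\ref{th:class}(iii) does not extend to systems of Schur type. For $x+y=z$, Cheng et al.\ found the subsets of $[n]$ that maximize $g_r$ when $r=3$ or $r\ge8$ and $n$ is large, and they conjectured the answer in the other cases~\cite[Conjecture~1.9]{CJLWZ}. We confirm it for large $n$.

\begin{theorem}\label{th:schur}
Consider $x+y=z$, let $4\le r\le7$, and let $n$ be large. The unique set $A\subseteq[n]$ maximizing $g_r(A)$ is $[\frac n2-1,n]$ if $n$ is even, $[\frac{n-1}2,n]$ if $n$ is odd and $r\ge5$, and $[n]$ if $n$ is odd and $r=4$.
\end{theorem}

\begin{remark}
{\rm (1) Li and Wang~\cite[Section~6]{LW} suggested that \eqref{eq:law} might hold for every system $\sum_{i\le h_1}x_{1,i}=\dots=\sum_{i\le h_k}x_{k,i}$. By Theorem~\ref{th:class}, it holds on $[n]$ for all $r$ precisely when the $h_\ell$ are all equal, or become equal after one of them is decreased by~$1$.

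(2) The condition $d=1$ for Schur type is needed. The point $(1,n)$ lies in no solution to $x+y=z$ in $[n]^2$, so it may take any color.}
\end{remark}

Section~\ref{sec:sketch} outlines the proofs. Section~\ref{sec:prelim} contains the counting lemmas and the container theorem, and Section~\ref{sec:stab} the stability arguments. The three theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} lists what remains open.

\section{Proof sketch}\label{sec:sketch}

We use the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, in the language of templates~\cite{FOU}.

\medskip\noindent{\bf Step 1. Systems with $m-1$ typical colors.}
We follow the scheme of~\cite{CJLWZ,LBW,LWZ,LW}: cover the rainbow-free colorings by few templates, show that a large template has essentially one palette, and show that a single point colored outside this palette is exponentially costly. To run it for a general system, we derive three counting properties from the lattice of integer solutions.

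\medskip\noindent{\bf Step 2. An optimization problem for \eqref{eq:ab}.}
Every point has at least one available color, so one variable of \eqref{eq:ab} can range over all of $[n]$. This removes all congruence obstructions, and the search for the largest templates becomes a linear program. (A related multicolored extremal problem for $a=1$ is studied in~\cite{GHL}.)

\medskip\noindent{\bf Step 3. Containers at the scale of the deficit.}
Containers on $[n]$ lose a factor $e^{o(n)}$, which is too much for Theorem~\ref{th:ab}. Instead we record the positions $f_1<\dots<f_b$ where the first $b$ colors appear, and put $t=an-\sum f_i$. Every rainbow solution lies in $b+1$ windows of length $t$, and containers on these windows lose only $e^{o(t)}$. We show that rainbow-free colorings with large $t$ are exponentially rare in $t$. What remains is a sum over bounded local configurations.

\medskip\noindent{\bf Step 4. Extremal sets.}
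Theorem~\ref{th:class}(iii) follows from Step~1. For Theorem~\ref{th:schur} we start from the stability theorem of~\cite{CJLWZ}. We then apply a spectral bound to the union of the link graphs of the two smallest elements of $A$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and intervals of points consist of integers. Implied constants may depend on $V$, $d$, $r$ and on any parameter that has been fixed. We write $N=n^d$ and work in one of three settings.
\begin{itemize}
\item[(I)] $V$ is invariant, and the \emph{forbidden} solutions form a generic family.
\item[(II)] $V$ is of Schur type with $(1,\dots,1,0)\in V$, and $d=1$.
\item[(III)] $V$ is given by \eqref{eq:ab} with $b\ge a+2$, and $d=1$. Here $\nu=m-1$.
\end{itemize}
In (II) and (III) all solutions are forbidden.

\subsection{Counting solutions}

\begin{lemma}\label{le:deg}
In each setting, every point lies in $O(N^{\nu-1})$ solutions in $[n]^d$, and every pair of distinct points lies in $O(N^{\nu-2})$. Only $O(N^{\nu-1})$ solutions in $[n]^d$ have a repeated entry.
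\end{lemma}

\begin{proof}
The coordinate functionals on $V$ are nonzero and pairwise distinct, which gives the last assertion. No two of them are proportional. In (III) this is clear. In (I) and (II), evaluating a relation $x_j=cx_l$ with $c\ne0$ at the $0/1$ vector in $V$ would force $c=1$. So any two coordinates belong to a set of $\nu$ coordinates that determines the solution.
\end{proof}

In (I) and (II), let $u$ be $(1,\dots,1)$ and $(1,\dots,1,0)$ respectively. Let $I=\{j:u_j=1\}$ and $k=\nu-1$. The lattice $V\cap\Z^m$ is the direct sum of $\Z u$ and the lattice $L$ of its vectors with first entry $0$. Write a basis of $L$ as the columns of a matrix, with rows $p_1=0,p_2,\dots,p_m\in\Z^k$. The solutions in $\Z^d$ correspond bijectively to \emph{parameters} $x\in\Z^d$ and $z=(z_1,\dots,z_k)\in(\Z^d)^k$ through
\[
x_j=u_jx+p_j\cdot z,\qquad\text{where } w\cdot z=\textstyle\sum_s w(s)z_s .
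\]
The rows $p_j$ generate $\Z^k$. Otherwise there would be a prime $q$ and a vector $w\in\Z^k\setminus q\Z^k$ with $q\mid p_j\cdot w$ for all $j$. Then $(p_j\cdot w/q)_j\in L$ would not be an integer combination of the basis.

By our standing assumption on $V$, there is $z^*\in\Z^k$ such that the numbers $p_j\cdot z^*$ $(j\in I)$ are distinct and, in (II), $p_m\cdot z^*>0$. Let $Z_\delta$ be the set of $z\in(\Z^d)^k$ such that, for each $e\in[d]$, the vector $(z_1(e),\dots,z_k(e))$ is within $\delta^2n$ of $\delta nz^*$ in the maximum norm. For fixed small $\delta>0$ we have $|Z_\delta|=\Theta(N^k)$. For $z\in Z_\delta$, the points $p_j\cdot z$ $(j\in I)$ are ordered in each coordinate as the numbers $p_j\cdot z^*$ are, and $p_m\cdot z>0$ in (II).

The next proof is the averaging argument of Varnavides~\cite{Va}.

\begin{lemma}\label{le:super}
In {\rm(I)} and {\rm(II)}, if $S\subseteq[n]^d$ and $|S|\ge\varepsilon N$ for a fixed $\varepsilon>0$, then $\Omega(N^\nu)$ solutions in $[n]^d$ have $x_j\in S$ for all $j\in I$.
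\end{lemma}

\begin{proof}
By the multidimensional Szemer\'edi theorem~\cite{FK}, there is $M$ such that every subset of $[M]^k$ of density at least $\varepsilon/4$ contains $\{w+\ell p_j:j\in I\}$ for some $w\in[M]^k$ and $\ell\in[M]$. Fix $\delta$ small in terms of $\varepsilon$ and $M$, and choose $x\in[n]^d$ and $z\in Z_\delta$ uniformly at random. For each $w\in[M]^k$, the point $x+w\cdot z$ is in $S$ with probability at least $\varepsilon-O(M\delta)\ge\varepsilon/2$. So with probability at least $\varepsilon/4$, the set $\{w\in[M]^k:x+w\cdot z\in S\}$ has density at least $\varepsilon/4$. In that event, for some $(w,\ell)$ the solution with parameters $(x+w\cdot z,\ell z)$ has $x_j\in S$ for all $j\in I$. In (II) its last entry $\ell p_m\cdot z$ lies in $[n]$. There are boundedly many pairs $(w,\ell)$, and for each of them the solution determines $(x,z)$.
\end{proof}

\begin{lemma}\label{le:conn}
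In each setting, suppose that $[n]^d$ is partitioned into boundedly many classes, and that all but $o(N^\nu)$ solutions lie inside a single class. Then some class has $(1-o(1))N$ points.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. It suffices to find a class with $(1-O(\delta)-o(1))N$ points. Let $Q$ be the box of points at distance at least $K\delta n$ from the boundary of $[n]^d$, where $K$ is a large constant independent of $\delta$.

(I) Fix a walk in $\Z^k$ from $0$ to $(1,0,\dots,0)$ with steps $\pm p_j$. Choose $x\in Q$ and $z\in[-\delta n,\delta n]^{dk}$ uniformly at random. For each $w$ on the walk, the solution with parameters $(x+w\cdot z,z)$ lies in $[n]^d$ and takes any given value with probability $O(N^{-\nu})$. So with probability $1-o(1)$ its entries $x+w\cdot z$ and $x+(w+p_j)\cdot z$, $j\in[m]$, are all in one class. Following the walk, we see that $x$ and $x+z_1$ are in the same class with probability $1-o(1)$. Now cut $Q$ into boxes with sides between $\delta n/4$ and $\delta n/2$. In the union of two adjacent boxes almost all pairs of points are in the same class, so one class contains almost all of this union. It must be the same class for all the boxes.

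(II) The parameters $(x,z)\in Q\times Z_\delta$ give $\Theta(n^\nu)$ solutions in $[n]$. So for some $z$, all but $o(n)$ points $x\in Q$ are in the class of $p_m\cdot z$.

(III) Let $x_1\in[\delta n,n]$ and $y_1\in[1,\delta n/2]$. Put $x_l=n/2$ for $l\ge2$, and give $y_2,\dots,y_b$ the common real value that solves \eqref{eq:ab}. These values are at distance $\Omega(n)$ from $0$ and $n$. Perturbing them shows that $(x_1,y_1)$ extends to $\Omega(n^{m-3})$ solutions in $[n]$. So all but $o(n^2)$ such pairs lie inside a class, and for some $y_1$ the class of $y_1$ contains almost all of $[\delta n,n]$.
\end{proof}

\begin{lemma}\label{le:star}
In each setting, uniformly in $v\in[n]^d$, there are $\Omega(N)$ forbidden solutions in $[n]^d$ that contain $v$, have distinct entries, and are pairwise disjoint apart from $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:deg} and a greedy choice, it is enough to find $\Omega(N^{\nu-1})$ forbidden solutions through $v$ with distinct entries. In (I) and (II), fix a small $\delta$, and let $j^-,j^+\in I$ minimize and maximize $p_j\cdot z^*$.

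(I) Take $z\in Z_\delta$, change the sign of each coordinate $e\in[d]$ with $v(e)>n/2$, and put $x_j=v+(p_j-p_{j^-})\cdot z$. These solutions lie in $[n]^d$ and have distinct entries. Each of them has $N$ translates in $[2n]^d$, and all these translates are different. Hence only $o(N^{\nu-1})$ of the solutions are not forbidden.

(II) Take $z\in Z_\delta$, and put $x_m=p_m\cdot z$ and $x_j=v+(p_j-p_{j^*})\cdot z$ for $j<m$. Here $j^*=j^-$ if $v\le n/2$, and $j^*=j^+$ otherwise. These solutions lie in $[n]$, and $x_1,\dots,x_{m-1}$ are distinct. The affine function $x_j-x_m$ of $z$ equals $v\neq0$ at $z=0$, so it vanishes for only $O(n^{\nu-2})$ choices of $z$.

(III) Put $x_1=v$ if $v\ge n/4$, and $y_1=v$ otherwise. Let the remaining $x_l$ be $n/2$, and give the remaining $y_l$ the common real value that solves \eqref{eq:ab}. All entries except $v$ are at distance $\Omega(n)$ from $0$ and $n$. Perturbing them gives $\Omega(n^{m-2})$ solutions, of which $O(n^{m-3})$ have a repeated entry.
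\end{proof}

\subsection{Container theorems}

A \emph{template} $P$ on a set $U$ assigns a nonempty \emph{palette} $P(x)\subseteq[r]$ to each $x\in U$. A coloring \emph{lies in} $P$ if it gives each point a color from its palette. Put
\[
w(P)=\prod_{x\in U}|P(x)|,\qquad T_i=T_i(P)=\{x\in U:|P(x)|\ge i\}.
\]
A forbidden solution in $U$ is \emph{$P$-rainbow} if it is rainbow in some coloring lying in $P$. Let $R(P)$ be the number of such solutions.

\begin{fact}\label{fa:sdr}
A forbidden solution in $U$ with distinct entries is $P$-rainbow if its entries can be ordered so that the $i$th lies in $T_i$. It is also $P$-rainbow if its palettes all have size $m-1$ and are not all equal.
\end{fact}

\begin{fact}\label{fa:block}
Suppose that $s$ disjoint subsets of $U$, each of size at most $m$, are given prescribed colorings from the palettes of $P$. Then at most $(1-r^{-m})^sw(P)$ colorings in $P$ agree with none of the $s$ prescribed colorings.
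\end{fact}

The first fact follows from Hall's theorem. The second holds because a random coloring in $P$ colors the points independently.

\begin{theorem}[{\cite[Corollary~3.6]{ST}}]\label{th:ST}
Let $H$ be an $m$-uniform hypergraph with average degree $D>0$, and let $\Delta_j$ be the largest number of edges containing $j$ given vertices. Let $0<\varepsilon<1/2$ and $0<\tau<1/(200m\cdot m!^2)$ satisfy
\[
2^{\binom m2-1}\sum_{j=2}^m2^{-\binom{j-1}2}\frac{\Delta_j}{D\tau^{j-1}}\le\frac{\varepsilon}{12\,m!}.
\]
Then there are at most $\exp\big(O_m(|V(H)|\,\tau\log(1/\varepsilon)\log(1/\tau))\big)$ vertex sets, each spanning at most $\varepsilon|E(H)|$ edges, such that every independent set is contained in one of them.
\end{theorem}

\begin{lemma}\label{le:cont}
Let $T\to\infty$. Suppose that $|U|=O(T)$, and that any two points of $U$ lie in $O(T^{\nu-2})$ solutions in $U$. Then there is a family $\mathcal C$ of $e^{o(T)}$ templates on $U$ such that every rainbow-free coloring of $U$ lies in a member of $\mathcal C$, and $R(P)=o(T^\nu)$ uniformly for $P\in\mathcal C$.
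\end{lemma}

\begin{proof}
Let $H$ have vertex set $U\times[r]$, with the rainbow-colored forbidden solutions as edges. It has $O(T^\nu)$ edges. If it has at most $T^\nu/\log T$ edges, take the single template with all palettes $[r]$. Otherwise $D=\Omega(T^{\nu-1}/\log T)$ and $\Delta_j\le\Delta_2=O(T^{\nu-2})$. So Theorem~\ref{th:ST} applies with $\varepsilon=1/\log T$ and $\tau=T^{-1/(2m)}$. Regard the resulting sets as templates, discarding those with an empty palette.
\end{proof}

\section{Stability analysis}\label{sec:stab}

\subsection{Templates with palettes of size $m-1$}

\begin{lemma}\label{le:flat}
In each setting, let $A\subseteq[n]^d$ have $(1-o(1))N$ points. Let $P$ be a template on $A$ with $R(P)=o(N^\nu)$ and $|P(x)|=m-1$ for all but $o(N)$ points. Then at most $e^{-\Omega(N)}(m-1)^{|A|}$ rainbow-free colorings in $P$ use $m$ or more colors.
\end{lemma}

\begin{proof}
Partition the points with $|P(x)|=m-1$ according to their palettes, and put the other $o(N)$ points of $[n]^d$ in one extra class. By Lemma~\ref{le:deg} and Fact~\ref{fa:sdr}, all but $o(N^\nu)$ solutions lie inside a class. By Lemma~\ref{le:conn}, all but $o(N)$ points have the same palette $C$, and $|C|=m-1$.

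A coloring with at least $m$ colors gives some point $v$ a color outside $C$. Fix $v$. Of the solutions in Lemma~\ref{le:star}, $\Omega(N)$ have palette $C$ at all their other entries. In none of them may these $m-1$ entries receive distinct colors. Apply Fact~\ref{fa:block} with $w(P)=e^{o(N)}(m-1)^{|A|}$, and sum over $v$.
\end{proof}

\subsection{Large templates for equation \eqref{eq:ab}}

For the rest of this section we are in setting (III). Put
\[
\Lambda=\max\{\lambda,m-1\},\qquad \mu=\frac1a\log\frac r\Lambda>0,\qquad \sigma_i=\log\frac ri-\mu(b-i)\quad(1\le i<b).
\]
For $i<b-a$ we have $\sigma_i=\frac{b-i}a\log(\Lambda/\lambda_i)\ge0$. For $b-a\le i<b$ we have $\sigma_i\ge\log(\Lambda/i)>0$. Hence
\[
J:=\{i:\sigma_i=0\}=\{j<b-a:\lambda_j=\Lambda\}.
\]

\begin{lemma}\label{le:stab}
Let $t\to\infty$ with $t\le an$. Let $P$ be a template on $[n]$ with $R(P)=o(t^{m-1})$ and $w(P)\ge\Lambda^ne^{-o(t)}$. Then, along a subsequence, $w(P)=\Lambda^ne^{o(t)}$ and one of the following holds.
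\begin{itemize}
\item[{\rm(a)}] $\Lambda=m-1$, and all but $o(t)$ palettes have size $m-1$.
\item[{\rm(b)}] There are integers $0=\alpha_1\le\dots\le\alpha_m$ such that each $T_i$ contains all but $o(t)$ points of $(\alpha_i,n]$, and
\[
\sum_{i=1}^b\alpha_i=an+o(t),\qquad \alpha_m-\alpha_{b-1}=o(t),\qquad \alpha_m\le\frac{an}{a+1}+o(t).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $s\to\infty$ with $s=o(t)$ and $R(P)=o(s^{m-1})$. If $|T_m|<2s$ along a subsequence, then $w(P)\le(m-1)^ne^{o(t)}$. Comparing this with the lower bound on $w(P)$ gives (a).

So assume that $|T_m|\ge2s$. For $2\le i\le m$, let $\alpha_i$ and $\beta_i$ be the $s$th smallest and the $s$th largest elements of $T_i$. With $\alpha_1=0$ and $\beta_1=n$, we have $\alpha_1\le\dots\le\alpha_m\le\beta_m\le\dots\le\beta_1$.

\begin{claim}\label{cl:cross}
If $\{2,\dots,m\}=X\cup Y$ with $|X|=a$ and $|Y|=b-1$, then $\sum_{i\in Y}\alpha_i\ge\sum_{i\in X}\beta_i$.
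\end{claim}

\begin{proof}
Suppose not, and consider the form $\Phi(z)=\sum_{i\in X}z_i-\sum_{i\in Y}z_i$. We choose two random vectors $z$ and $z'$, with all entries independent and uniform on the following sets. For $i\in X$, take $z_i$ from the $s$ largest elements of $T_i$ and $z_i'$ from the $s$ smallest elements of $T_m$. For $i\in Y$, take $z_i$ from the $s$ smallest elements of $T_i$ and $z_i'$ from the $s$ largest elements of $T_m$. Then $\Phi(z)\ge1$ and $\Phi(z')\le a\alpha_m-(b-1)\beta_m\le0$.

Change $z$ into $z'$ one entry at a time. Each change alters $\Phi$ by less than $n$, so $\Phi\in[n]$ at one of the $m$ stages. Thus, at some fixed stage, $\Phi\in[n]$ with probability at least $1/m$. At that stage the vector is uniform on a product of $m-1$ sets of size $s$, and its entry with index $i$ lies in $T_i$. Taking $\Phi$ as the last variable on the right side of \eqref{eq:ab}, we get at least $s^{m-1}/m$ solutions. Only $O(s^{m-2})$ of them have a repeated entry. Since $T_1=[n]$, the others are $P$-rainbow by Fact~\ref{fa:sdr}. This contradicts the choice of $s$.
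\end{proof}

For $1\le i<m$, put $u_i=\alpha_{i+1}-\alpha_i$ and $v_i=\beta_i-\beta_{i+1}$. Claim~\ref{cl:cross} with $X=\{b+1,\dots,m\}$ and with $X=\{b,\dots,m-1\}$ gives, respectively,
\begin{align*}
\sum_{i<b}(b-i)u_i+\sum_{i<m}\min\{a,m-i\}\,v_i&\ge an,\\
\sum_{i<b}(b-i)u_i+\sum_{b\le i<m}u_i+\sum_{i<m}\min\{a,m-1-i\}\,v_i&\ge an.
\end{align*}
Averaging, we obtain
\begin{equation}\label{eq:E}
E:=\sum_{i<b}(b-i)u_i+\frac12\sum_{b\le i<m}u_i+a\sum_{i<m-1}v_i+\frac12v_{m-1}\ge an .
\end{equation}
Let $c_i=\log\frac i{i-1}$ for $2\le i<m$, and $c_m=\log\frac r{m-1}$. As $|T_i|\le\beta_i-\alpha_i+2s$, we have
\begin{align}
\log w(P)\le\sum_{i=2}^mc_i|T_i|&\le\sum_{i=2}^mc_i(\beta_i-\alpha_i)+o(t)\notag\\
&=n\log r-\sum_{i<m}(u_i+v_i)\log\frac ri+o(t).\label{eq:ent}
\end{align}
For $i<m$ we have $\log(r/i)\ge a\mu$, with strict inequality if $i<m-1$. Compare the coefficients in the last sum with those of $\mu E$, using the definition of $\sigma_i$ for $u_1,\dots,u_{b-1}$. We find a constant $c>0$ such that
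\[
\sum_{i<m}(u_i+v_i)\log\frac ri\ge\mu E+c\Big(\sum_{i\notin J}u_i+\sum_{i<m}v_i\Big).
\]
Since $n\log r-\mu an=n\log\Lambda$, it follows that
\[
\log w(P)\le n\log\Lambda-\mu(E-an)-c\Big(\sum_{i\notin J}u_i+\sum_{i<m}v_i\Big)+o(t).
\]
But $\log w(P)\ge n\log\Lambda-o(t)$. So $w(P)=\Lambda^ne^{o(t)}$ and $E=an+o(t)$. Also, every $v_i$, and every $u_i$ with $i\notin J$, is $o(t)$, and the inequalities in \eqref{eq:ent} are equalities up to $o(t)$.

Therefore $\beta_i=n-o(t)$ and $|T_i|=n-\alpha_i+o(t)$, so $T_i$ contains all but $o(t)$ points of $(\alpha_i,n]$. Next, $\sum_{i\le b}\alpha_i=\sum_{i<b}(b-i)u_i=an+o(t)$. Finally, $J\subseteq[b-a-1]$ implies that $\alpha_m-\alpha_{b-a}=o(t)$. Hence $(a+1)\alpha_m\le\sum_{i=b-a}^b\alpha_i+o(t)\le an+o(t)$, and (b) holds.
\end{proof}

\subsection{The deficit of a coloring}

Consider a coloring of $[n]$ with at least $b$ colors. Its \emph{profile} is $f=(f_1,\dots,f_b)$, where $f_i$ is the least $x$ such that $[1,x]$ receives $i$ colors. In particular $f_1=1$. The \emph{gaps} of $f$ are $\ell_i=f_{i+1}-f_i$ for $i<b$, and its \emph{deficit} is
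\begin{equation}\label{eq:def}
t=an-\sum_{i=1}^bf_i=an-b-\sum_{i<b}(b-i)\ell_i .
\end{equation}
Write $\sigma\cdot\ell=\sum_{i<b}\sigma_i\ell_i$. The number of all $r$-colorings with profile $f$ is
\begin{equation}\label{eq:W}
\frac{r!}{(r-b)!}\,r^{n-f_b}\prod_{i<b}i^{\ell_i-1}=K\Lambda^ne^{\mu t-\sigma\cdot\ell},\qquad\text{where } K=\frac{(r-1)!\,e^{\mu b}}{(r-b)!\,(b-1)!}.
\end{equation}
By symmetry we may assume that $f_i$ has color $i$. The coloring then lies in the template $P_f$ with palette $[i]$ on $[f_i,f_{i+1})$ for $i<b$, and palette $[r]$ on $[f_b,n]$. In a $P_f$-rainbow solution with $y_1<\dots<y_b$, we must have $y_i\ge f_i$ for all $i$. Equation \eqref{eq:ab} can be written as
\begin{equation}\label{eq:local}
\sum_{i=1}^b(y_i-f_i)+\sum_{l=1}^a(n-x_l)=t,
\end{equation}
and all terms on the left are nonnegative. So there is no such solution if $t<0$. If $t\ge0$, all such solutions lie in
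\[
U_f=[n]\cap\Big([n-t,n]\cup\bigcup_{i=1}^b[f_i,f_i+t]\Big).
\]

Let $F(f)$ be the number of rainbow-free colorings that have profile $f$ and use at least $m$ colors. The next lemma is the main step towards Theorem~\ref{th:ab}. Its constants do not depend on $n$.

\begin{lemma}\label{le:key}
There are $c,t_0>0$ such that $F(f)\le\Lambda^ne^{-ct}$ for all $n$ and all profiles $f$ with deficit $t\ge t_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(n,f)$ with $t\to\infty$ and $F(f)\ge\Lambda^ne^{-o(t)}$. Losing a constant factor, we count only colorings in which each $f_i$ has color $i$.

We have $|U_f|=O(t)$, and two points of $U_f$ lie in $O(t^{m-3})$ solutions in $U_f$. Apply Lemma~\ref{le:cont} to $U_f$ with $T=t$. Intersect the resulting templates with $P_f$, and extend them by $P_f$ outside $U_f$. One of these $e^{o(t)}$ templates, say $P$, contains at least $\Lambda^ne^{-o(t)}$ of our colorings. All $P$-rainbow solutions lie in $U_f$, so $R(P)=o(t^{m-1})$. Thus Lemma~\ref{le:stab} applies. In its case (a), Lemma~\ref{le:flat} shows that $P$ contains at most $\Lambda^ne^{-\Omega(n)}$ of our colorings. This is impossible because $t\le an$. So case (b) holds. Put $\alpha=\alpha_m$.

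By (b) and \eqref{eq:def}, $\sum_{i\le b}(\alpha_i-f_i)=t+o(t)$. Hence $\alpha_i-f_i\ge t/b$ for some $2\le i\le b$. Since $\alpha_{b-1}=\alpha_b-o(t)$ and $f_{b-1}<f_b$, we can fix $i$ with
\begin{equation}\label{eq:early}
2\le i\le b-1\qquad\text{and}\qquad\alpha_i-f_i\ge\frac t{2b}.
\end{equation}
In other words, the $i$th color appears well before the template can afford it.

We now carry out $\eta t$ rounds, where $\eta>0$ is a sufficiently small constant. Each round produces $m-1$ points, with colors from their palettes, that form a rainbow solution together with one of $f_1,\dots,f_i$. Call a point \emph{fresh} if it is not one of $f_1,\dots,f_b$ and has not been chosen before. At any time, at most $m\eta t+b$ points are not fresh.

For each $l\in[b-1]\setminus\{i\}$, choose a fresh point $y_l\in T_l\cap(\alpha_l,\alpha_l+t/(8b^2)]$. This is possible by (b). Give $y_1,\dots,y_{i-1}$ distinct colors from their palettes, greedily. Some color $k\in[i]$ is still unused. Put $y_i=f_k$, and recall that $f_k$ has color $k$. By (b) and \eqref{eq:early}, the sum $\Sigma=y_1+\dots+y_{b-1}$ satisfies
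\[
an-2\alpha-o(t)\le\Sigma\le an-\alpha-\frac t{3b}.
\]

It remains to solve $x_1+\dots+x_a-y_b=\Sigma$ in $T_m$. On $[\alpha,n]^{a+1}$, the left side takes every integer value from $a\alpha-n$ to $an-\alpha$. The number $\Sigma$ is at distance $\Omega(t)$ from both ends of this range, because
\[
(an-2\alpha)-(a\alpha-n)=(a+1)n-(a+2)\alpha\ge\frac n{a+1}-o(t).
\]
As $n-\alpha=\Omega(t)$, there is an integer solution with all $a+1$ entries in $[\alpha+c't,n-c't]$, where $c'>0$ does not depend on $\eta$. For $1\le q\le c't/a^2$, add $lq$ to each $x_l$ and $\binom{a+1}2q$ to $y_b$. This gives $\Omega(t)$ solutions in $(\alpha,n]$, and each entry is an injective function of $q$. Two entries coincide for only $O(1)$ values of $q$; when $a=1$ this holds because $x_1-y_b=\Sigma>0$. So for some $q$ the entries are distinct, fresh and in $T_m$. Color $y_{i+1},\dots,y_b,x_1,\dots,x_a$ greedily from their palettes, keeping all $m$ colors distinct. This completes the round.

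None of our colorings agrees with the partial coloring produced in any round. By Fact~\ref{fa:block}, $P$ contains at most $e^{-\Omega(t)}w(P)=\Lambda^ne^{-\Omega(t)}$ of them, a contradiction.
\end{proof}

\section{Completing the proofs}\label{sec:proof}

\subsection{Counting and typical structures}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{th:class}{\rm(i)}]
Apply Lemma~\ref{le:cont} to $A$ with $T=N$, and let $P\in\mathcal C$. Suppose that $|T_m|=\Omega(N)$ along a subsequence. Lemma~\ref{le:super} gives $\Omega(N^\nu)$ solutions with $x_j\in T_m$ for $j\in I$. All but $o(N^\nu)$ of them are forbidden, lie in $A$ and have distinct entries. These are $P$-rainbow by Fact~\ref{fa:sdr}, a contradiction. Hence
\begin{equation}\label{eq:Tm}
|T_m(P)|=o(N)\qquad\text{uniformly for }P\in\mathcal C .
\end{equation}
Choose $\psi=o(N)$ with $\psi\to\infty$ such that $\log|\mathcal C|$ and $\max_P|T_m(P)|$ are $o(\psi)$. The templates with at least $\psi$ palettes of size at most $m-2$ together contain at most
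\[
e^{o(\psi)}\Big(\frac{m-2}{m-1}\Big)^{\psi}(m-1)^{|A|}=o\big((m-1)^{|A|}\big)
\]
colorings. By Lemma~\ref{le:flat}, the other templates together contain at most $|\mathcal C|e^{-\Omega(N)}(m-1)^{|A|}$ rainbow-free colorings with $m$ or more colors. This proves \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}{\rm(ii)}]
Let $S=\{x\in[(1-\varepsilon)n,n]:x\equiv1\pmod q\}$. We show that, for suitable $\varepsilon$ and $q$ depending on $V$, no solution in $[n]$ has $m-1$ entries in $S$. Fix $i$, and suppose that $x_j\in S$ for all $j\ne i$.

First suppose that no vector of $V$ has all entries outside position $i$ equal to $1$. Then some linear form in the $x_j$ $(j\ne i)$ vanishes on $V$ and has nonzero coefficient sum. For small $\varepsilon$ it cannot vanish on $S^{m-1}$.

Now suppose that $V$ has such a vector, with $i$th entry $y$. By hypothesis $y\notin\{0,1\}$. Also, the $i$th unit vector is not in $V$, since $V$ is not invariant. Thus $x_i=\sum_{j\ne i}c_jx_j$ on $V$, for rationals $c_j$ with sum $y$. If $y<0$ or $y>1$, then a small $\varepsilon$ forces $x_i\notin[1,n]$. If $0<y<1$, let $q$ be a multiple of the denominators of all $c_j$. Then $x_i-y\in\Z$, so $x_i$ is not an integer.

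One choice of $\varepsilon$ and $q$ works for all $i$. Color $S\times[n]^{d-1}$ arbitrarily, and give all other points color $1$. Every solution has two entries of color $1$, so all these colorings are rainbow-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ab}]
The set $J$ is empty exactly when $\lambda<m-1$. The sequence $\sigma_i$ is nonnegative and strictly convex, so $|J|\le2$, and two elements of $J$ must be consecutive. If $J=\{j,j+1\}$, then $e^\mu=(j+1)/j$ and $r=(j+1)^{b-j}/j^{b-j-1}$. As $r$ is an integer and $b-j-1>0$, we get $j=1$ and $r=2^{b-1}$. Conversely, let $r=2^{b-1}$ and $b\ge a+3$. Then $\lambda_1=\lambda_2=2^{b-a-1}$, and this is the maximum because $r/i\ge2^{b-i}$ for all $i\geq 1$. So cases (i), (ii) and (iii) correspond to $J=\emptyset$, $J=\{j\}$ and $J=\{1,2\}$.

Let $G=\sum_fF(f)$. Then $g_r([n])=(1+o(1))\binom r{m-1}(m-1)^n+G$. Define the \emph{type} of a profile as $\tau=(t,(\ell_i)_{i\notin J})$, and put $\|\tau\|=|t|+\sum_{i\notin J}\ell_i$. Note that $\sigma\cdot\ell$ depends only on the type. We claim that there is $c>0$ such that, uniformly in $n$ and $f$,
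\begin{equation}\label{eq:dom}
F(f)=O\big(\Lambda^ne^{-c\|\tau\|}\big).
\end{equation}
For $t<t_0$ this follows from \eqref{eq:W}. For $t\ge t_0$, take a weighted geometric mean of the bounds from Lemma~\ref{le:key} and \eqref{eq:W}, with a small weight on the latter.

If $J=\emptyset$, then $\|\tau\|=\Omega(n)$ by \eqref{eq:def}. There are at most $n^b$ profiles, so $G=o((m-1)^n)$. This proves (i).

Now let $J\ne\emptyset$, so that $\Lambda=\lambda$. The profiles of type $\tau$ are obtained from the positive integer solutions $(\ell_j)_{j\in J}$ of
\begin{equation}\label{eq:type}
\sum_{j\in J}(b-j)\ell_j=an-b-t-\sum_{i\notin J}(b-i)\ell_i .
\end{equation}
Fix $\tau$ and let $n\to\infty$. Each such solution has $f_b\le an/(a+1)+O(1)$, so it does define a profile.

Suppose that $\ell_j>t$ for all $j\in J$. Take a uniformly random coloring with profile $f$ in which each $f_i$ has color $i$. Its other points are colored independently from $P_f$. By \eqref{eq:local}, whether it is rainbow-free depends only on the colors in $U_f$. The overlaps between the windows of $U_f$, their palettes, and equation \eqref{eq:local} in terms of the offsets $y_i-f_i$ and $n-x_l$ are all determined by $\tau$. So the probability of being rainbow-free is a number $\pi_\tau$ that depends only on $\tau$, and $\pi_\tau=1$ if $t<0$. The probability of using fewer than $m$ colors is $o(1)$, since $n-f_b=\Omega(n)$. By \eqref{eq:W},
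\begin{equation}\label{eq:limit}
F(f)=(k_\tau+o(1))\lambda^n,\qquad\text{where }k_\tau=K\pi_\tau e^{\mu t-\sigma\cdot\ell}.
\end{equation}

Let $J=\{j\}$. There is at most one profile of each type. For fixed $\tau$ and large $n$, there is one exactly when $b-j$ divides the right side of \eqref{eq:type}. By \eqref{eq:dom}, \eqref{eq:limit} and dominated convergence, $G=(\kappa_h+o(1))\lambda^n$ for $n\equiv h\pmod{b-j}$, where
\[
\kappa_h=\sum_\tau k_\tau,\qquad\text{summed over the types with }\ t+b+\sum_{i\ne j}(b-i)\ell_i\equiv ah\pmod{b-j}.
\]
This sum includes types with $t<0$, so $\kappa_h>0$.

By \eqref{eq:dom}, all but an arbitrarily small proportion of the colorings counted by $G$ belong to finitely many types. For a fixed type, $f_j=O(1)$, and $f_{j+1},\dots,f_b$ all equal $\theta_jn+O(1)$. Even after conditioning on being rainbow-free, the points of $(f_b+|t|,n-|t|)$ are colored independently and uniformly from $[r]$. This gives the structural statement in (ii).

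Finally, let $J=\{1,2\}$. There are at most $n$ profiles of each type. For a fixed type, $\ell_1$ runs through one residue class modulo $b-2$, from $O(1)$ up to $\theta_1n+O(1)$. All but $O(1)$ of these profiles satisfy \eqref{eq:limit}. Dominated convergence gives $G=(\kappa+o(1))n\lambda^n$, with
\[
\kappa=\frac a{(b-1)(b-2)}\sum_\tau k_\tau>0 .
\]
It also shows that $\ell_1/n$ is asymptotically uniform on $[0,\theta_1]$. Since $(m-1)^n=o(n\lambda^n)$, this proves~(iii).
\end{proof}

\subsection{Extremal structure}

\begin{proof}[Proof of Theorem~\ref{th:class}{\rm(iii)}]
For invariant $V$, the solutions given by Lemma~\ref{le:super} lie entirely in $T_m$. So \eqref{eq:Tm} holds for every $A\subseteq[n]^d$, and $g_r(A)\le e^{o(N)}(m-1)^{|A|}$. If $g_r(A)\ge g_r([n]^d)$, it follows that $|A|=(1-o(1))N$. Part (i) then gives $g_r(A)/g_r([n]^d)=(1+o(1))(m-1)^{|A|-N}$. For large $n$ this forces $|A|=N$.
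\end{proof}

For Theorem~\ref{th:schur} we use the following stability theorem.

\begin{theorem}[{\cite[Theorem~1.8]{CJLWZ}}]\label{th:CJ}
Consider $x+y=z$, and fix $r\ge4$. For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. If $A\subseteq[n]$ and $g_r(A)\ge r^{n/2-\delta n}$, then $A$ differs in at most $\varepsilon n$ elements from the set of odd numbers in $[n]$, or from $(n/2,n]$, or (only when $r=4$) from $[n]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:schur}]
Put $h(A)=r^{-n/2}g_r(A)$, $p=(3r-2)/r^2$ and $\xi=p\sqrt r$. Note that $\xi>1$ for $4\le r\le7$. Once one element of a Schur triple is colored, $pr^2$ colorings of the other two keep it from being rainbow. The interval $[\frac n2-1,n]$ contains two Schur triples with distinct entries, which share only $\frac n2-1$, and $[\frac{n-1}2,n]$ contains one. So their values of $h$ are $r\xi^2$ and $r\xi$. For $r=4$ these equal $6.25$ and $5$, while $h([n])=6+o(1)$ by Theorem~\ref{th:class}(i).

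Let $A$ maximize $g_r$. Passing to a subsequence, we may assume that $A$ differs in $o(n)$ elements from one of the three sets in Theorem~\ref{th:CJ}.

If this set is $[n]$, then $r=4$ and $h(A)=(6+o(1))2^{|A|-n}$ by Theorem~\ref{th:class}(i). So $A=[n]$ and $n$ is odd.

In the other two cases $|A|=n/2+o(n)$. No element $v\in A$ can lie in $\Omega(n)$ Schur triples of $A$ that are disjoint apart from $v$, since then $h(A)\le r^{o(n)}p^{\Omega(n)}=o(1)$. Suppose that $A$ is close to the odd numbers. An even $v\in A$ would lie in $\Omega(n)$ such triples: use pairs of odd numbers $\{y,y+v\}$ if $v\le n/2$, and $\{y,v-y\}$ otherwise. So $A$ has only odd elements, and $h(A)\le\sqrt r<r\xi$, which is impossible. Hence $A$ is close to $(n/2,n]$. Let $x<x'$ be its two smallest elements. Considering the pairs $\{y,y+x\}$ with $n/2<y\le2n/3$, we see in the same way that $x>n/3$.

Put $D=n-2x$ and $q=x'-x$. If $D\le0$, then $h(A)\le r^{D/2+1}\le r<r\xi$, again impossible. So $D\ge1$. The $D$ pairs $\{y,y+x\}$ with $x<y\le n-x$ are disjoint. Using only the triples that they form with $x$, we get
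\begin{equation}\label{eq:one}
h(A)\le r\xi^D(pr)^{-|[x,n]\setminus A|}.
\end{equation}
Indeed, each missing point divides the count by $pr$ or by $r$, and $1<pr<r$. If $D\le2$, then \eqref{eq:one} forces $A=[x,n]$, which is one of the two intervals in the theorem. The case $D=1$, $r=4$ is excluded, because $5<h([n])$.

It remains to rule out $D\ge3$. Note that $D\equiv n\pmod2$. If $q\ge D/2$, then at least $\lceil D/2\rceil-1\ge1$ points of $[x,n]$ are missing from $A$. Since $\xi^2/(pr)=p<1$, \eqref{eq:one} gives $h(A)<r\xi^2$ for even $n$ and $h(A)<r\xi$ for odd $n$. So we may write $D=2q+1+e$ with $e\ge0$.

Let $\Gamma$ be the graph on $(x',n]$ joining two points when their difference is $x$ or $x'$. It has $(D-q)+(D-2q)$ edges. As $x>n/3$, each edge joins a point of $(x',n-x]$ to a point above $n-x$. So all degrees are at most $2$, and two steps along a path move a point by $q$, always in the same direction. Thus $\Gamma$ is a disjoint union of paths. The vertex $x+x'$ is isolated.

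For a color $\gamma$, let $M_\gamma$ be the $r\times r$ matrix whose $(i,j)$ entry is $0$ if $\gamma,i,j$ are distinct, and $1$ otherwise. This is the identity plus the adjacency matrix of a star, so its operator norm is $\rho=1+\sqrt{r-1}$. Put $\zeta=\rho/r<1$. Fix the colors of $x$ and $x'$. Each edge of $\Gamma[A]$ forms a Schur triple with $x$ or $x'$. So a path with $k$ vertices has at most
\[
\mathbf 1^{\mathsf T}M_{\gamma_1}\cdots M_{\gamma_{k-1}}\mathbf 1\le r\rho^{k-1}=r^k\zeta^{k-1}
\]
admissible colorings, where each $\gamma_i$ is the color of $x$ or of $x'$. Our bound therefore has a factor $r$ for each vertex and a factor $\zeta$ for each edge. Deleting a vertex divides it by at least $r\zeta^2>1$, so it is largest when $(x',n]\subseteq A$. The points $x$, $x'$ and $x+x'$ contribute a factor of at most $pr^3$, whether or not $x+x'\in A$. The set $\{x,x'\}\cup(x',n]$ has $n/2+D/2+2-q$ elements, and we obtain
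\begin{equation}\label{eq:two}
h(A)\le p\,r^{D/2+2-q}\zeta^{2D-3q}=r\xi\cdot r\zeta^{q+2}\big(\sqrt r\,\zeta^2\big)^e .
\end{equation}
We use the following upper bounds.
\[
\begin{array}{c|cccc}
r&4&5&6&7\\\hline
\sqrt r\,\zeta^2&0.94&0.81&0.72&0.65\\
r\zeta^4&0.88&0.65&0.51&0.42\\
r^{3/2}\zeta^5&1.19&0.87&0.68&0.54\\
\rho(r^2+4r-4)/r^3&1.196&0.99&0.84&0.74
\end{array}
\]
If $(q,e)\ne(1,0)$, then \eqref{eq:two} and the first row give $h(A)/(r\xi)\le\max\{r\zeta^4,r^{3/2}\zeta^5\}$.

If $(q,e)=(1,0)$, then the edges of $\Gamma$ form a single path with four vertices. If one of them is missing from $A$, then \eqref{eq:two} improves to $h(A)/(r\xi)\le\zeta$. Otherwise we use $\|M_\gamma\mathbf 1\|^2=r^2+4r-4$. The path then has at most $\rho(r^2+4r-4)$ admissible colorings in place of $r\rho^3$, and so $h(A)/(r\xi)\le\rho(r^2+4r-4)/r^3$.

In every case the table gives $h(A)<r\xi$ for $r=5,6,7$, and $h(A)\le5.98<h([n])$ for $r=4$. This contradicts the maximality of $A$.
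\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{th:class} decides, for every system, whether \eqref{eq:law} holds on $[n]$ for all $r$. Theorem~\ref{th:ab} gives the full asymptotics for the equations \eqref{eq:ab} where it does not. We leave two questions open.

The first is to find the subsets of $[n]$ that maximize $g_r$ for \eqref{eq:ab} when $a<b$ and $b\ge3$. The proof of Claim~\ref{cl:cross} uses the fact that every point of $[n]$ is colored. For general subsets, solution-free unions of residue classes also compete, as they do in the uncolored problem~\cite{Sc}.

The second is to find the growth rate of $g_r([n]^d)$ for the other systems in Theorem~\ref{th:class}(ii). These include the systems of Li and Wang with three or more unequal sums, and equation \eqref{eq:ab} with $b\ge a+2$ in dimension $d\ge2$. For the former, congruence obstructions survive even when all of $[n]$ is colored. For the latter, the thresholds $\alpha_i$ would have to be replaced by hypersurfaces.

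\end{document}
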